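\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of symmetry breaking for\\ Hardy--Sobolev inequalities in non-convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nazarov and Rastegaev showed that the Hardy--Sobolev inequality in a cone has a non-radial extremal function if the first Neumann eigenvalue of the cross-section lies below an explicit threshold (in the Sobolev case, under additional assumptions that ensure compactness).

We give a short proof of their theorem under the same assumptions. A minimizer is obtained by cutting a minimizing sequence along the graph of one fixed function. Radial functions are excluded by a volume-preserving deformation of level sets. Neither concentration-compactness measures nor the Euler--Lagrange equation are needed.
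\end{abstract}

\section{Introduction}

Fix $n\geqslant 2$, $1<p<n$ and $0<\sigma\leqslant 1$, and put $q=\frac{np}{n-\sigma p}$, $r=|x|$. Let $D\subset\mathbb{S}^{n-1}$ be a domain with strictly Lipschitz boundary, and let $\Sigma=\{r\theta: r>0,\ \theta\in D\}$ be the cone over $D$. We write
\[
d\mu=r^{(\sigma-1)q}\,dx,\qquad \|u\|=\Big(\int_\Sigma |u|^q\,d\mu\Big)^{1/q},
\]
and denote by $\mathcal{D}_p(\Sigma)$ the space of functions with $\|u\|<\infty$ and $\nabla u\in L_p(\Sigma)$. No boundary condition is imposed. The Hardy--Sobolev inequality states that
\begin{equation}\label{eq:HS}
S:=\inf_{u\in\mathcal{D}_p(\Sigma)\setminus\{0\}}Q(u)>0,\qquad\text{where}\quad Q(u)=\frac{\|\nabla u\|_{p}^p}{\|u\|^p}.
\end{equation}
A suitably normalized non-negative minimizer is a weak solution of the Neumann problem for $-\Delta_pu=r^{(\sigma-1)q}u^{q-1}$ in $\Sigma$.

For a radial function, $Q(u)$ is a constant multiple of the one-dimensional quotient
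\[
\int_0^\infty|u'|^p\,r^{n-1}\,dr\Big/\Big(\int_0^\infty|u|^q\,r^{(\sigma-1)q+n-1}\,dr\Big)^{p/q}.
\]
By the classical theorem of Bliss \cite{Bliss} (see also \cite{Aubin,Talenti,Lieb,GY}), this quotient is minimized, among non-zero locally absolutely continuous functions for which both integrals are finite, by
\[
w(r)=\Big(1+r^{\frac{\sigma(n-p)q}{n(p-1)}}\Big)^{-\frac{n}{\sigma q}}.
\]
Thus $w\in\mathcal{D}_p(\Sigma)$ and
\begin{equation}\label{eq:Bliss}
Q(u)\geqslant Q(w)\qquad\text{for all radial }u\in\mathcal{D}_p(\Sigma)\setminus\{0\}.
\end{equation}

In \cite{LPT} it was shown that $S=Q(w)$ if $\sigma=1$ and the cone is convex. For $p=2$, $\sigma=1$, non-radial minimizers in some non-convex cones were found in \cite{CP}. In \cite{CPP} their existence was linked to the inequality $\lambda_1(D)<n-1$, where $\lambda_1(D)$ is the first positive Neumann eigenvalue of the Laplace--Beltrami operator in $D$.

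In \cite{NR} Nazarov and Rastegaev extended this to all $p$ and $\sigma$. Their condition is
\begin{equation}\label{eq:threshold}
\lambda_1(D)<\Lambda:=(1-\alpha)\big(n-1-\alpha(p-1)\big),\qquad \alpha=(1-\sigma)\frac qp.
\end{equation}
They obtain a minimizer by the concentration-compactness principle \cite{Lions}, following \cite{Nazarov} for $\sigma<1$ and \cite{LPT} for $\sigma=1$. Then they solve the linearized equation explicitly and find a second negative direction for the second variation at the radial solution.

In \cite{FS} ($p=2$) and \cite{CM} (general $p$) the second variation gave a threshold of the same form for the Caffarelli--Kohn--Nirenberg inequalities in $\mathbb{R}^n$. For its sharpness in that setting see \cite{DEL} and \cite{FLZ}.

Here we reprove the main theorem of \cite{NR}, stated below as Theorem~\ref{th:main}. Apart from \eqref{eq:Bliss}, we use only textbook facts about Sobolev spaces.

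Our existence proof covers $\sigma<1$ and $\sigma=1$ together. The normalization of the minimizing sequence and the comparison with the half-space are as in \cite{Lions,LPT,NR}. The use of a partition of unity in place of limit measures is close to the work of Dietze and Nam \cite{DN} in $\mathbb{R}^n$. For $p\ne2$ the usual difficulty is that the gradient norm does not split along a weakly convergent sequence. We avoid it by cutting the sequence along a function that lies strictly above the limit; then both norms split by dominated convergence. Truncations are familiar in quasilinear problems, where they yield pointwise convergence of gradients \cite{BM}. We need neither this convergence nor the Br\'ezis--Lieb lemma \cite{BL}.

To break the symmetry we move the level sets of $w$ without changing the volumes they enclose. The threshold $\Lambda$ then comes out of one Taylor expansion on $D$. To first order our deformation is the direction found in \cite{NR}, and the expansion is a version of the known instability computation for isoperimetric problems \cite{ABCMP,IPW}.

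We write $\|\cdot\|_{p,\Omega}$ for the norm in $L_p(\Omega)$ and omit $\Omega=\Sigma$. We put $K_R=\Sigma\cap\{1/R<r<R\}$ and $K=K_2$; the Sobolev and Rellich theorems hold in these bounded Lipschitz domains. The constant \eqref{eq:HS} for $\sigma=1$ and the half-space $\mathbb{R}^n_+$ is denoted by $S_+$. The letters $c$, $C$ denote positive constants.

Sect.~2 deals with existence and Sect.~3 with symmetry breaking. For completeness, the Appendix recalls why $S>0$.

\section{Attainability of the sharp constant}

Throughout this section we assume that
\begin{equation}\label{eq:A}
\text{either}\quad 0<\sigma<1,\qquad\text{or}\quad \sigma=1,\ \ \partial D\in\mathcal{C}^1,\ \ S<S_+.
\end{equation}

\subsection{Localization}

\begin{lemma}\label{lem:local}
For every $x_0\in\overline D$ there are a ball $B$ with center $x_0$ and radius $\rho\leqslant\frac12$, and a number $S_B>S$, such that $\|\nabla v\|_p^p\geqslant S_B\|v\|^p$ for all $v\in\mathcal{D}_p(\Sigma)$ supported in $B$.
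\end{lemma}

\begin{proof}
Let $\sigma<1$ and $p^*=\frac{np}{n-p}$. Since $v\in W^1_p(K)\subset L_{p^*}(K)$, the H\"older inequality and the case $\sigma=1$ of \eqref{eq:HS} give
\[
\|v\|\leqslant C\rho^{1-\sigma}\|v\|_{p^*}\leqslant C\rho^{1-\sigma}\|\nabla v\|_p,
\]
so any small $\rho$ will do.

Let $\sigma=1$. If $x_0\in D$, take $B\subset\Sigma$. Translating $B$ into $\mathbb{R}^n_+$, we see that $S_B=S_+$ is admissible. If $x_0\in\partial D$, fix $\varepsilon>0$ such that $S_B:=(1+\varepsilon)^{-p}S_+>S$. For small $\rho$ and suitable Cartesian coordinates $z$ we have $\Sigma\cap B=\{z\in B: z_n>f(z')\}$ with $|\nabla f|\leqslant\varepsilon$. The function $\widetilde v(z)=v(z',z_n+f(z'))$, extended by zero to $\mathbb{R}^n_+$, satisfies
\[
\|\widetilde v\|_{q,\mathbb{R}^n_+}=\|v\|,\qquad \|\nabla\widetilde v\|_{p,\mathbb{R}^n_+}\leqslant(1+\varepsilon)\|\nabla v\|_p,
\]
and the claim follows from the definition of $S_+$.
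\end{proof}

\begin{lemma}\label{lem:nonzero}
There are $S_*>S$ and $C$ such that every $u\in\mathcal{D}_p(\Sigma)$ with
\begin{equation}\label{eq:half}
\int_{\Sigma\cap\{r<1\}}|u|^q\,d\mu=\int_{\Sigma\cap\{r>1\}}|u|^q\,d\mu=\frac12
\end{equation}
satisfies $\|\nabla u\|_p+C\|u\|_{p,K}\geqslant S_*^{1/p}$.
\end{lemma}

\begin{proof}
Cover $\overline\Sigma$ by $O_1=\{r<1\}$, $O_2=\{r>1\}$ and finitely many balls $O_3,\dots,O_N$ from Lemma~\ref{lem:local}. Choose $\mathcal{C}^1$ functions $\eta_i\geqslant0$ supported in $O_i$ with $\sum_i\eta_i^p=1$ on $\overline\Sigma$. Their gradients are bounded in $\Sigma$ and vanish in $\Sigma\setminus K$. Put
\[
S_*=\min\{2^{1-p/q}S,\ S_{O_3},\dots,S_{O_N}\}>S.
\]
By the H\"older inequality,
\[
\int_\Sigma\eta_i^p|u|^q\,d\mu\leqslant\|\eta_iu\|^p\Big(\int_{\Sigma\cap O_i}|u|^q\,d\mu\Big)^{1-p/q}\leqslant S_*^{-1}\|\nabla(\eta_iu)\|_p^p.
\]
In the last step we used \eqref{eq:HS} and \eqref{eq:half} for $i=1,2$, and Lemma~\ref{lem:local} and $\|u\|=1$ for $i\geqslant3$. The left-hand sides add up to $1$. Hence, by the Minkowski inequality,
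\[
S_*^{1/p}\leqslant\Big(\sum_i\|\eta_i\nabla u+u\nabla\eta_i\|_p^p\Big)^{1/p}\leqslant\|\nabla u\|_p+C\|u\|_{p,K}.\qedhere
\]
\end{proof}

\subsection{Existence of a minimizer}

\begin{theorem}\label{th:exist}
Under assumption \eqref{eq:A} the infimum $S$ is attained.
\end{theorem}

\begin{proof}
The quotient $Q$ does not change under $u\mapsto|u|$, multiplication by constants and dilations. So there is a sequence $u_k\geqslant0$ satisfying \eqref{eq:half} with $\|\nabla u_k\|_p^p\to S$. By the Rellich theorem we may assume that $u_k\to u$ a.e.\ and in every $L_p(K_R)$, and that $\nabla u_k\to\nabla u$ weakly in $L_p(\Sigma)$. Then
\[
\|\nabla u\|_p^p\leqslant S,\qquad m:=\|u\|^q\leqslant1.
\]
Lemma~\ref{lem:nonzero} gives $C\|u\|_{p,K}\geqslant S_*^{1/p}-S^{1/p}>0$, so $m>0$. It remains to prove that $m=1$.

Put $v=u+w\in\mathcal{D}_p(\Sigma)$ and let $\chi_k$ be the indicator function of the set $\{u_k>v\}$. Since $v>u$, we have $\chi_k\to0$ a.e. Also $0\leqslant(1-\chi_k)u_k\leqslant v$. Dominated convergence therefore yields
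\begin{equation}\label{eq:dom}
\|\chi_kv\|\to0,\qquad\|\chi_k\nabla v\|_p\to0,\qquad\|(1-\chi_k)u_k\|^q\to m,
\end{equation}
and consequently $\|\chi_ku_k\|^q\to1-m$. The functions
\[
u_k'=\min\{u_k,v\}=(1-\chi_k)u_k+\chi_kv,\qquad u_k''=(u_k-v)_+=\chi_ku_k-\chi_kv
\]
belong to $\mathcal{D}_p(\Sigma)$, and
\[
\nabla u_k'=(1-\chi_k)\nabla u_k+\chi_k\nabla v,\qquad\nabla u_k''=\chi_k\nabla u_k-\chi_k\nabla v.
\]
By \eqref{eq:dom} the last term in each of these four formulas tends to zero in norm. Thus
\[
\|u_k'\|^q\to m,\qquad\|u_k''\|^q\to1-m,\qquad\|\nabla u_k'\|_p^p+\|\nabla u_k''\|_p^p=\|\nabla u_k\|_p^p+o(1)\to S.
\]
Applying \eqref{eq:HS} to $u_k'$ and $u_k''$ and letting $k\to\infty$, we get
\[
m^{p/q}+(1-m)^{p/q}\leqslant1.
\]
As $p<q$ and $m>0$, this forces $m=1$.
\end{proof}

\section{Symmetry breaking}

We no longer assume \eqref{eq:A}. Put
\[
\gamma=\frac{(n-p)q}{p}=n-\alpha p,\qquad a=1-\frac\sigma n.
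\]
Then $\gamma(1-a)=1-\alpha$ and $\gamma a=n-1-\alpha(p-1)$, so the threshold in \eqref{eq:threshold} is
\begin{equation}\label{eq:Lambda}
\Lambda=\gamma^2a(1-a).
\end{equation}
We use the coordinates $y=r^\gamma$, $\theta=x/r$ (power changes of the radius are standard for such inequalities, cf.\ \cite{DEL}). Since $d\mu=\gamma^{-1}dy\,d\theta$, $r^{n-p}=y^{p/q}$ and $p-1+\frac pq=ap$, we have $\|u\|^q=\gamma^{-1}M(u)$ and $\|\nabla u\|_p^p=\gamma^{p-1}E(u)$, where
\[
M(u)=\int_D\int_0^\infty|u|^q\,dy\,d\theta,\qquad
E(u)=\int_D\int_0^\infty y^{ap}\Big(u_y^2+\frac{|\nabla_\theta u|^2}{\gamma^2y^2}\Big)^{p/2}dy\,d\theta.
\]
In these coordinates $w=W(y)$, where $W$ is continuous on $[0,\infty)$ and smooth with $W'<0$ on $(0,\infty)$.

\begin{proposition}\label{prop:break}
If $\lambda_1(D)<\Lambda$, then $S<Q(w)$.
\end{proposition}

\begin{proof}
By the variational principle for $\lambda_1(D)$ and the density of $\mathcal{C}^\infty(\overline D)$ in $W^1_2(D)$, there is $g\in\mathcal{C}^\infty(\overline D)$ with
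\[
\int_Dg\,d\theta=0,\qquad\int_D\big(|\nabla_\theta g|^2-\Lambda g^2\big)\,d\theta<0.
\]
For small $\tau\geqslant0$ define
\[
F(\tau)=\int_D(1+a\tau g)^{1-p}(1+\tau g)^{ap}\Big(1+\frac{\tau^2|\nabla_\theta g|^2}{\gamma^2(1+\tau g)^2}\Big)^{p/2}d\theta.
\]
The expansion $(1+az)^{1-p}(1+z)^{ap}=1+az-\frac p2a(1-a)z^2+O(z^3)$ and \eqref{eq:Lambda} give
\[
F(\tau)=|D|+\frac{p\tau^2}{2\gamma^2}\int_D\big(|\nabla_\theta g|^2-\Lambda g^2\big)\,d\theta+O(\tau^3).
\]
So we can fix $\tau_0>0$ such that $\tau_0\max|g|\leqslant\frac12$ and
\begin{equation}\label{eq:F}
F(\tau)\leqslant|D|-c\tau^2,\qquad0\leqslant\tau\leqslant\tau_0.
\end{equation}

Now let $0<\delta<1$. For $t\geqslant\delta$ put
\[
\tau=\tau(t)=\tau_0(\delta/t)^{1-a}\leqslant\tau_0,\qquad Y(t,\theta)=t\big(1+\tau(t)g(\theta)\big).
\]
Then $Y_t=1+a\tau g\geqslant\frac12$ and $\nabla_\theta Y=t\tau\nabla_\theta g$. Hence the formulas
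\[
u(Y(t,\theta),\theta)=W(t)\quad\text{for }t\geqslant\delta,\qquad u(y,\theta)=W(\delta)\quad\text{for }0<y\leqslant Y(\delta,\theta)
\]
define a locally Lipschitz function $u$ in $\Sigma$. We compute $M(u)$ and $E(u)$ by the substitution $y=Y(t,\theta)$.

As $g$ has mean zero, $\int_DY(\delta,\theta)\,d\theta=\delta|D|$ and $\int_DY_t\,d\theta=|D|$. By the continuity of $W$ at the origin,
\begin{equation}\label{eq:M}
M(u)=|D|\Big(\delta W(\delta)^q+\int_\delta^\infty W^q\,dt\Big)=M(w)+o(\delta),\qquad\delta\to0.
\end{equation}

For $y>Y(\delta,\theta)$ we have $u_y=W'(t)/Y_t$ and $\nabla_\theta u=-u_y\nabla_\theta Y$, while $\nabla u=0$ elsewhere. Therefore
\[
E(u)=\int_\delta^\infty|W'|^p\int_DY_t^{1-p}\,Y^{ap}\Big(1+\frac{|\nabla_\theta Y|^2}{\gamma^2Y^2}\Big)^{p/2}d\theta\,dt
=\int_\delta^\infty t^{ap}|W'|^p\,F(\tau(t))\,dt.
\]
Since $E(w)=|D|\int_0^\infty t^{ap}|W'|^p\,dt$ and $2(1-a)=2\sigma/n\leqslant1$, estimate \eqref{eq:F} gives
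\begin{equation}\label{eq:E}
E(u)\leqslant E(w)-c\,\tau_0^2\,\delta^{2\sigma/n}\int_1^\infty t^{ap-2\sigma/n}|W'|^p\,dt\leqslant E(w)-c_1\delta,
\end{equation}
with $c_1>0$ independent of $\delta$. By \eqref{eq:M} and \eqref{eq:E}, $u\in\mathcal{D}_p(\Sigma)$ and $Q(u)<Q(w)$ for small $\delta$.
\end{proof}

We arrive at the theorem of Nazarov and Rastegaev \cite{NR}.

\begin{theorem}\label{th:main}
Suppose that one of the following holds:
\begin{enumerate}
\item $0<\sigma<1$ and $\lambda_1(D)<(1-\alpha)(n-1-\alpha(p-1))$, where $\alpha=(1-\sigma)\frac qp$;
\item $\sigma=1$, $\partial D\in\mathcal{C}^1$, $S<S_+$ and $\lambda_1(D)<n-1$.
\end{enumerate}
Then $S$ is attained, and no minimizer is radial.
\end{theorem}

\begin{proof}
A minimizer exists by Theorem~\ref{th:exist}. For $\sigma=1$ we have $\alpha=0$ and $\Lambda=n-1$, so $\lambda_1(D)<\Lambda$ in both cases. By \eqref{eq:Bliss} and Proposition~\ref{prop:break}, every radial $u\ne0$ satisfies $Q(u)\geqslant Q(w)>S$.
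\end{proof}

\begin{remark}
Proposition~\ref{prop:break} uses neither the equation for $w$ nor its explicit form. It also requires no regularity of the Neumann eigenfunction and no second derivative of the energy functional, which is a delicate point for $p<2$.
\end{remark}

\begin{remark}
The function $F$ explains the threshold. If we formally put $p=1$ in its integrand, $F(\tau)$ becomes, up to a constant factor, a weighted relative perimeter of the set $\{y<1+\tau g\}$, whose volume does not depend on $\tau$. Thus \eqref{eq:threshold} says that spherical sectors are unstable in the corresponding isoperimetric problem, cf.\ \cite{ABCMP,IPW,FLZ}. The displacement $Y-t$ is taken proportional to $t^ag$. With this choice the relative change of the energy on each level set is, to second order, $p$ times that of the perimeter.
\end{remark}

\section*{Appendix}

We recall a standard proof that $S>0$ for every $0<\sigma\leqslant1$. Let $u\in\mathcal{D}_p(\Sigma)$. For almost every $\theta\in D$ the function $r\mapsto u(r\theta)$ is locally absolutely continuous, and it tends to zero along some sequence $r_j\to\infty$ because $\|u\|<\infty$. Hence $|u(r\theta)|\leqslant\int_r^\infty|\nabla u(s\theta)|\,ds$, and the one-dimensional Hardy inequality gives
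\[
\|r^{-1}u\|_p\leqslant\frac p{n-p}\,\|\nabla u\|_p.
\]
The Sobolev embedding in $A_j=\Sigma\cap\{2^j<r<2^{j+1}\}$, $j\in\mathbb{Z}$, yields
\[
\Big(\int_{A_j}|u|^q\,d\mu\Big)^{p/q}\leqslant C\int_{A_j}\big(|\nabla u|^p+r^{-p}|u|^p\big)\,dx.
\]
Both sides scale in the same way, so $C$ does not depend on $j$. Summing over $j$ and using $p<q$, we obtain $\|u\|^p\leqslant C\|\nabla u\|_p^p$.

\end{document}
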